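\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\defs}{\coloneqq}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Convergence and time-periodic solutions in a parabolic--elliptic chemotaxis--consumption model}
\author{Claude}
\date{Autonomous unpublished manuscript}

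\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We study the system
\[
 n_t=\Delta n-\nabla\cdot(n\nabla c),\qquad 0=\Delta c-nc
\]
in bounded domains $\Om\subset\R^N$, with no flux of $n$ through the boundary and with $\partial_\nu c=(\gamma-c)g$. If $\gamma\le\frac12$, every solution converges exponentially to the stationary solution of the same mass, whatever the dimension, the domain, the function $g>0$ and the initial data. A bound on $\gamma$ is indispensable: for every $N\ge2$ and every $\gamma$ above an absolute constant, we construct a smooth domain and a function $g$ for which the system has a nonstationary time-periodic solution. For $N\ge3$ one can take $g\equiv1$.
\end{abstract}

\section{Introduction}

\textbf{Oxygen taxis with exchange through the boundary.}
Aerobic bacteria in a drop of water swim towards the oxygen that they consume \cite{tuval}. For the situation in which the water is at rest and oxygen diffuses quickly and enters through the surface, Fuest, Lankeit and Mizukami \cite{FLM} proposed the problem
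\begin{equation}\label{P}
\begin{cases}
 n_t=\Delta n-\nabla\cdot(n\nabla c),\quad 0=\Delta c-nc&\text{in }\Om\times(0,\infty),\\
 \partial_\nu n=n\partial_\nu c,\quad \partial_\nu c=(\gamma-c)g&\text{on }\partial\Om\times(0,\infty),\\
 n(\cdot,0)=n_0&\text{in }\Om.
\end{cases}
\end{equation}
Here $n$ is the density of bacteria, $c$ is the concentration of oxygen and $\gamma$ is its saturation value. Our standing hypothesis is
\begin{equation}\label{H}\tag{H}
\begin{gathered}
 N\ge1,\quad \Om\subset\R^N\text{ is a bounded domain with smooth boundary},\\
 \gamma>0,\quad 0<g\in C^{1+\beta}(\partial\Om)\text{ for some }\beta\in(0,1).
\end{gathered}
\end{equation}
By \cite[Theorem~1.1]{FLM}, each positive $n_0\in C^0(\Ombar)$ gives rise to a unique global classical solution. It is bounded and positive, conserves the mass $\io n$, and satisfies $0<c<\gamma$. Braukhoff and Lankeit \cite{BL} showed that for every $m>0$ there is exactly one stationary solution $(n_\infty,c_\infty)$ with $\io n_\infty=m$, and that it is not constant.

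\medskip
\textbf{Long-term behaviour.}
Convergence to $(n_\infty,c_\infty)$ is proved in \cite[Theorem~1.2 and Lemma~3.2]{FLM} under the condition
\begin{equation}\label{FLMcond}
 \gamma\Big(C(\Om)\|g\|_{L^\infty}\max\{\gamma^2\|g\|_{L^\infty}^2,1\}+\frac{m\gamma\e^{2\gamma}}{2|\Om|}\Big)<\frac{\lambda_1}2,
\end{equation}
where $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta$. The admissible range of $\gamma$ thus shrinks to nothing if the mass or $g$ becomes large, or if $\Om$ develops a narrow neck.

With Dirichlet data for $c$, Yang and Ahn \cite{YA} obtained convergence for solutions of small mass. Variants with logistic growth are treated in \cite{KL,Kn}. For fully parabolic versions there are local stability results, by Hong and Wang \cite{HW} on an interval, by Li and Li \cite{LL} in general domains (in particular for boundary concentrations not exceeding one), and by Cheng, Lai and Song \cite{CLS} for signal-dependent motilities. The introduction of \cite{HK} gives a recent overview. We know of no result that gives convergence of all solutions of \eqref{P} for a fixed $\gamma$ and all masses, nor of any solution that fails to converge.

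\medskip
\textbf{Main results.}
The stationary solution is unique for all values of the parameters, so it is natural to ask whether it always attracts every solution of its mass. Our first result replaces \eqref{FLMcond} by an absolute bound on $\gamma$.

\begin{thm}\label{th:conv}
Assume \eqref{H} and $\gamma\le\frac12$. Let $n_0\in C^0(\Ombar)$ be positive, and let $(n_\infty,c_\infty)$ be the stationary solution with $\io n_\infty=\io n_0$. Then there are $C,\kappa>0$ such that the solution of \eqref{P} satisfies
\[
 \|n(\cdot,t)-n_\infty\|_{C^0(\Ombar)}+\|c(\cdot,t)-c_\infty\|_{C^2(\Ombar)}\le C\e^{-\kappa t}\qquad\text{for all }t\ge1.
\]
\end{thm}

The second result shows that without such a bound the answer is negative in every dimension $N\ge2$.

\begin{thm}\label{th:per}
There is $\Gamma>0$ with the following property. For every $\gamma\ge\Gamma$ and every $N\ge2$, there are a bounded domain $\Om\subset\R^N$ with smooth boundary, a positive $g\in C^\infty(\partial\Om)$ and a positive $n_0\in C^0(\Ombar)$ such that the solution of \eqref{P} is periodic in time and not stationary. If $N\ge3$, one can take $g\equiv1$.
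\end{thm}

\begin{remark}
Let $\gamma_*(N)$ be the supremum of all $\gamma_0$ such that, for $\gamma\le\gamma_0$, all solutions converge in all domains of $\R^N$ and for all $g$. The theorems give $\frac12\le\gamma_*(N)\le\Gamma$ for every $N\ge2$. We do not determine $\gamma_*(N)$, and our $\Gamma$ is not explicit. The domains in Theorem~\ref{th:per} consist of many chambers joined by narrow channels. Whether all solutions converge for large $\gamma$ on intervals or in convex domains remains open.
\end{remark}

\paragraph{Plan of the paper.}
In Section~\ref{sec:conv} we compare $n$ at each point with the member of the whole family of stationary solutions that takes the same value there. This yields a Lyapunov functional whose monotonicity does not rely on Poincar\'e's inequality. Entropies built from a family of stationary solutions are known as adapted entropies in the theory of conservation laws \cite{AP}.

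Theorem~\ref{th:per} rests on an asymmetry. Bacteria consume oxygen at a rate proportional to $c$, so two chambers with different oxygen levels influence each other unequally. If they are connected to reservoirs in a suitable cyclic order, they pump bacteria against the potential $\ln n-c$. In Section~\ref{sec:net}, a chain of such pumps drives an oscillator, which in turn opens and closes the connections. The design borrows from charge pumps \cite{Di} and from the stepwise charging of capacitors \cite{SK}. In Section~\ref{sec:thin} the resulting periodic solution of a system of ODEs is transferred to a smooth domain, in the spirit of the reductions for dumbbell domains in \cite{HV,Mo}. The inequalities needed for this are proved in Appendix~\ref{sec:app}.

\section{Large time behaviour. Proof of Theorem~\ref{th:conv}}\label{sec:conv}

\subsection{Bounds depending only on the mass}

The following consequence of the estimates in \cite{FLM} is used for both theorems.

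\begin{lemma}\label{lem:bounds}
Assume \eqref{H}. For all $\Lambda>1$ and $t_0>0$ there are $\alpha\in(0,\beta]$ and $C>0$ such that each solution with $\frac1\Lambda\le\io n_0\le\Lambda$ satisfies
\[
 n(\cdot,t)\ge\tfrac1C\quad\text{and}\quad\|n(\cdot,t)\|_{C^\alpha(\Ombar)}\le C\qquad\text{for all }t\ge t_0.
\]
Moreover, $n(\cdot,t)\in C^0(\Ombar)$ depends continuously on $t>0$ and on the positive function $n_0\in C^0(\Ombar)$, jointly.
\end{lemma}
\begin{proof}
Fix $q>\max\{N,2\}$ and let $y\defs\io n^q$. As in \cite[Lemma~2.11]{FLM}, the inequality $\Delta c\ge0$ gives
\[
 y'+\frac{4(q-1)}q\io|\nabla n^{\frac q2}|^2\le(q-1)\gamma\|g\|_{L^\infty}\ib n^q.
\]
The trace and Gagliardo--Nirenberg inequalities and the mass bound turn this into $y'+y^a/C_1\le C_1$ with some $a>1$. Hence $y$ is bounded for $t\ge t_0/2$, independently of $y(0)$. By elliptic $W^{2,q}$ estimates, so is $\|\nabla c\|_{L^\infty}$.

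Thus $n$ solves a linear conormal problem in divergence form with bounded coefficients. The local maximum estimate, the H\"older estimate and Harnack's inequality hold up to the boundary for such problems \cite[Chapter~VI]{Li}. Together with the two mass bounds they give the first assertion. Continuity with values in $L^2(\Om)$ follows from \cite[Lemma~2.14]{FLM}, and the H\"older bound improves it to continuity with values in $C^0(\Ombar)$.
\end{proof}

\subsection{The family of stationary solutions}

For $s\in\R$ let $v(\cdot,s)\in C^{2+\beta}(\Ombar)$ be the nonnegative solution of
\[
 \Delta v=\e^{s+v}v\quad\text{in }\Om,\qquad\partial_\nu v=(\gamma-v)g\quad\text{on }\partial\Om,
\]
and put $w\defs\e^{s+v}$ (cf.\ \cite{BL}). The solution exists because $0$ and $\gamma$ are a subsolution and a supersolution. It is unique by monotonicity, satisfies $0<v<\gamma$, and depends smoothly on $s$ by the implicit function theorem. Each pair $(w(\cdot,s),v(\cdot,s))$ is a stationary solution of \eqref{P}. The derivatives $Y\defs-\partial_sv$ and $Z\defs\partial_sY$ satisfy
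\begin{equation}\label{YZ}
\begin{aligned}
 -\Delta Y+w(1+v)Y&=wv,\\
 -\Delta Z+w(1+v)Z&=wR,\qquad R\defs(1-Y)\big(v-(2+v)Y\big),
\end{aligned}
\end{equation}
with $\partial_\nu Y+gY=\partial_\nu Z+gZ=0$ on $\partial\Om$.

\begin{lemma}\label{lem:YZ}
Assume \eqref{H} and $\gamma\le\frac12$. Then $0\le Y\le\gamma/\e$, and for all $s\in\R$ and $\varphi\in W^{1,2}(\Om)$,
\begin{equation}\label{cacc}
 \io\varphi^2\Big(2|\nabla Y|^2+\frac14|\nabla Z|^2\Big)\le\frac17\io|\nabla\varphi|^2+\frac14\io w\varphi^2+\frac14\ib g\varphi^2.
\end{equation}
\end{lemma}
\begin{proof}
The function $W\defs v\ln\frac\gamma v\ge0$ satisfies
\[
 -\Delta W+wW=wv+\frac{|\nabla v|^2}v,\qquad\partial_\nu W+gW=g\Big(\gamma\ln\frac\gamma v-\gamma+v\Big)\ge0.
\]
By comparison, $0\le Y\le W\le\gamma/\e$. Also $2Y-v\le2W-v\le2\e^{-3/2}\gamma\le\frac\gamma2$, and hence $-(1+v)\frac\gamma2\le R\le v$. Comparison now gives $-\frac\gamma2\le Z\le Y$. In particular,
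\[
 |Y-\tfrac\gamma5|\le\tfrac\gamma5,\qquad|v-(1+v)Y|\le\gamma,\qquad|Z|\le\tfrac\gamma2,\qquad|R|\le\gamma.
\]
We test \eqref{YZ} with $\varphi^2(Y-\frac\gamma5)$ and $\varphi^2Z$, respectively. Young's inequality and the bounds $Y(\frac\gamma5-Y)\le\frac{\gamma^2}{100}$ and $ZR-Z^2\le\frac{\gamma^2}4$ yield
\begin{align*}
 \io\varphi^2|\nabla Y|^2&\le\frac{4\gamma^2}{25}\io|\nabla\varphi|^2+\frac{2\gamma^2}5\io w\varphi^2+\frac{\gamma^2}{50}\ib g\varphi^2,\\
 \io\varphi^2|\nabla Z|^2&\le\gamma^2\io|\nabla\varphi|^2+\frac{\gamma^2}2\io w\varphi^2.
\end{align*}
Since $\gamma^2\le\frac14$, these imply \eqref{cacc}.
\end{proof}

\subsection{An adapted entropy}

For $\gamma\le\frac12$ we have $\partial_s\ln w=1-Y\in[\frac12,1]$. Thus $w(x,\cdot)\colon\R\to(0,\infty)$ is an increasing bijection, whose inverse we call $S(x,\cdot)$. Given a solution of \eqref{P} and a time $t>0$, we define functions in $C^1(\Ombar)$ by
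\[
 p(x)\defs S(x,n(x,t)),\qquad\omega(x)\defs c(x,t)-v(x,p(x)).
\]
Then $\ln n-c=p-\omega$ and $|\omega|\le\frac12$.

\begin{lemma}\label{lem:omega}
Assume \eqref{H} and $\gamma\le\frac12$. Then $\io|\nabla\omega|^2\le\frac12\io|\nabla p|^2$.
\end{lemma}
\begin{proof}
We write $\nabla_x$ for the gradient at fixed $s$. Unless stated otherwise, $v$, $Y$ and their derivatives are evaluated at $(x,p(x))$. Let
\[
 P\defs\io|\nabla p|^2,\quad D\defs\io|\nabla\omega|^2,\quad E\defs\io n\omega^2+\ib g\omega^2,\quad X\defs\io\omega^2|\nabla_xY|^2.
\]
The vector field $\nabla\omega-Y\nabla p=\nabla c-\nabla_xv$ has divergence $n\omega+\nabla_xY\cdot\nabla p$ and normal component $-g\omega$. Multiplying it by $\nabla\omega$ and integrating, we obtain
\begin{equation}\label{DE}
 D+E=\io Y\nabla p\cdot\nabla\omega-\io\omega\nabla_xY\cdot\nabla p\le\frac15\sqrt{PD}+\sqrt{PX}.
\end{equation}

To estimate $X$, note that every $f\in C^1(\R;\R^N)$ satisfies
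\[
 |f(p)|^2\le\int_\R\e^{-2|s-p|}\big(|f|^2+|f||f'|\big)\dd s\le\int_\R\e^{-2|s-p|}\Big(2|f|^2+\frac14|f'|^2\Big)\dd s.
\]
This follows by integrating the derivative of $\e^{-2|s-p|}|f|^2$ on both sides of $p$. We apply it to $f=\nabla_xY(x,\cdot)$, and then use \eqref{cacc} for each $s$ with $\varphi_s\defs\omega\e^{-|s-p|}$. Because $w(x,s)\le n\,\e^{(s-p)_+}$, we have almost everywhere
\[
 \int_\R|\nabla\varphi_s|^2\dd s=|\nabla\omega|^2+\omega^2|\nabla p|^2,\qquad\int_\R w(\cdot,s)\varphi_s^2\dd s\le\frac32n\omega^2,\qquad\int_\R\varphi_s^2\dd s=\omega^2.
\]
Hence $X\le\frac17D+\frac1{28}P+\frac38E$. We insert $\frac15\sqrt{PD}\le\frac17D+\frac7{100}P$ and $\sqrt{PX}\le\frac18P+2X$ into \eqref{DE} and find
\[
 \frac47D\le\Big(\frac7{100}+\frac18+\frac1{14}\Big)P\le\frac27P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Choose $s_\infty$ with $\io w(\cdot,s_\infty)=\io n_0$, so that $n_\infty=w(\cdot,s_\infty)$. Let
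\[
 \mathcal L(t)\defs\io\int_{n_\infty(x)}^{n(x,t)}\big(\e^{-s_\infty}-\e^{-S(x,r)}\big)\dd r\dd x.
\]
We have $n_t=\nabla\cdot(n\nabla(p-\omega))$ with zero flux, and $n\e^{-p}=\e^{v(x,p)}\in[1,\e^{1/2}]$. By Lemma~\ref{lem:omega},
\[
 \mathcal L'=-\io\e^{v(x,p)}\nabla p\cdot\nabla(p-\omega)\le-\frac12\io|\nabla p|^2+\frac{\e^{1/2}}2\io|\nabla\omega|^2\le-\frac1{12}\io|\nabla p|^2.
\]

For $t\ge1$, Lemma~\ref{lem:bounds} confines $n$ to a compact subset of $(0,\infty)$. Hence $n-n_\infty=a\,(p-s_\infty)$, with a function $a$ lying between two positive constants, and $\mathcal L$ is comparable to $\io(n-n_\infty)^2$. Since $\io a\,(p-s_\infty)=0$, Poincar\'e's inequality gives $\mathcal L\le C\io|\nabla p|^2$. So $n-n_\infty$ decays exponentially in $L^2(\Om)$ and, by interpolation with Lemma~\ref{lem:bounds}, in $C^{\alpha/2}(\Ombar)$. The Schauder estimate of \cite[Lemma~2.4]{FLM} then gives the decay of $c-c_\infty$ in $C^2(\Ombar)$.
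\end{proof}

\section{Periodic solutions on networks}\label{sec:net}

\subsection{Networks}

A \emph{network} consists of a finite connected simple graph and the following data: a number $\gamma>0$, conductances $k_{ij}=k_{ji}>0$ on the edges, and volumes $V_i\ge0$ and supply rates $G_i\ge0$ at the vertices. Neither the $V_i$ nor the $G_i$ may all vanish. The analogue of \eqref{P} is
\begin{align}
 0&=\sum_jk_{ij}(c_j-c_i)+G_i(\gamma-c_i)-m_ic_i,\label{netc}\\
 m_i'&=\sum_jK_{ij}(z_j-z_i),\qquad m_i=V_i\e^{c_i}z_i.\label{netm}
\end{align}
The sums run over the neighbours of $i$, and
\begin{equation}\label{K}
 K_{ij}\defs k_{ij}\Big(\int_0^1\e^{-(1-s)c_i-sc_j}\dd s\Big)^{-1}=k_{ij}\frac{|c_i-c_j|\,\e^{\min\{c_i,c_j\}}}{1-\e^{-|c_i-c_j|}}.
\end{equation}
The \emph{current} $K_{ij}(z_i-z_j)$ from $i$ to $j$ is the flux of Scharfetter and Gummel \cite{SG}.

A vertex is \emph{active} if $V_i>0$ and \emph{passive} otherwise. At passive vertices $m_i=0$, and \eqref{netm} determines the $z_i$ there as convex combinations of the values at the active vertices. So \eqref{netc}--\eqref{netm} is a smooth ODE for the vector $m$ of positive masses at the active vertices, and it conserves their sum. Let $\Phi_t$ be its flow, and let $\pi$ be the map that deletes one fixed coordinate.

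A nonconstant periodic solution with initial value $m^*$ and period $\tau^*$ is called \emph{regular} if the derivative of
\[
 (m,\tau)\mapsto\pi(\Phi_\tau(m)-m)
\]
at $(m^*,\tau^*)$ is surjective. By conservation of mass, every zero of this map gives a periodic solution. We shall repeatedly use that a zero with surjective derivative persists, together with the surjectivity, under $C^1$-small perturbations.

\begin{lemma}\label{lem:positive}
If a network has a regular periodic solution, then so does a network with the same graph and the same $\gamma$ in which all $V_i$ and $G_i$ are positive.
\end{lemma}
\begin{proof}
The $G_i$ can be made positive by a small perturbation. Next, give every passive vertex the volume $\delta>0$ and write its mass as $\delta u_i$. Then $\delta u_i'=\sum_jK_{ij}(z_j-z_i)$ with $z_i=\e^{-c_i}u_i$. For $\delta=0$ the right-hand side is affine in $u$. Its matrix is the product of a negative definite symmetric matrix and a positive diagonal one, so its eigenvalues are negative.

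By Fenichel's theorem \cite[Theorem~9.1]{Fe}, for small $\delta$ there is a locally invariant graph $u=h(m,\delta)$ over a neighbourhood of the periodic orbit, and the flow on it is $C^1$-close to $\Phi$. Hence $\pi(\Phi_\tau(m)-m)$, formed with this flow, has a zero with surjective derivative. The conserved total mass on the graph is strictly increasing in the deleted coordinate, so this zero gives a periodic solution.

In the normal variable $\zeta=u-h(m,\delta)$, the variational equation reads $\delta\zeta'=(A(t)+O(\delta))\zeta$, where $A$ is smooth and periodic and has negative eigenvalues. The normal Floquet multipliers therefore tend to $0$ as $\delta\to0$, and the solution is regular in the full system.
\end{proof}

\subsection{A circuit that drives itself}

We first treat a simpler model, which will arise as the limit of networks for $\gamma\to\infty$. Let
\begin{equation}\label{T}
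 T=\begin{pmatrix}t_{11}&t_{12}\\t_{21}&t_{22}\end{pmatrix}\defs\diag\big(\tfrac43,2\big)\,\frac1{20}\begin{pmatrix}148&-2\\-2&73\end{pmatrix},\qquad k\defs300,\qquad d\defs4k.
\end{equation}
We have $t_{12}-t_{21}=\frac1{15}$ and $\tr T=\frac{103}6$, so that
\[
 \mu\defs t_{12}-t_{21}-\frac{\tr T}k>0.
\]

A \emph{circuit} has \emph{reservoirs} $R_0,\dots,R_M$, where $M=kJ$, with constant levels $y_0,\dots,y_M$. It also has \emph{working vertices}, namely the clock vertices $X_1,\dots,X_d$ and $J$ pairs $(A_j,B_j)$, called \emph{cells}. A working vertex $W$ has a state $x_W(t)$, and we write $x_i$ for $x_{X_i}$. There are finitely many connections of two kinds, each with its own strength $\kappa>0$.
\begin{itemize}
\item A \emph{wire} from $R_\ell$ to $W$, controlled by $X_i$ with gain $\theta\in(0,1)$, carries the current $\kappa\e^{-\theta x_i}(\e^{y_\ell}-\e^{x_W})$.
\item A \emph{diode} from $X_i$ to $R_0$ carries the current $\kappa(1-\e^{y_0-x_i})$.
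\end{itemize}
Each clock vertex has one diode and has wires from $R_M$ only. The $j$-th cell has wires from each of $R_{k(j-1)},\dots,R_{kj}$ and from no other reservoir. With a constant $C_0>0$, the equations are
\[
 C_0x_i'=\text{net current into }X_i,\qquad T\binom{x_{A_j}}{x_{B_j}}'=\binom{\text{net current into }A_j}{\text{net current into }B_j}.
\]
Let $Q_\ell(t)$ be the integral over $(0,t)$ of the net current into $R_\ell$. We seek a periodic solution in which no reservoir gains or loses anything over a period. The first ingredient is an oscillator.

\begin{lemma}\label{lem:clock}
There are numbers $L_i>0$ and functions $f_{ij}$, each a finite sum of terms $s\mapsto b\e^{-as}$ with $a,b>0$, such that the system
\[
 \xi_i'=\sum_{j=1}^df_{ij}(\xi_j)-L_i,\qquad i=1,\dots,d,
\]
has a $\tau$-periodic solution with the following properties. The Floquet multiplier $1$ is simple, and there are disjoint compact intervals $I_1<\dots<I_d$ in $(0,\tau)$ such that $\xi_i$ attains its minimum over $[0,\tau]$ only in the interior of $I_i$.
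\end{lemma}
\begin{proof}
Let $\phi_i\defs2\pi(i-\frac12)/d$ and $e(t)\defs(-\cos(t-\phi_i))_i$. These vectors span a plane $E$ orthogonal to $\mathbf1=(1,\dots,1)$. Define a matrix $B$ by $Be(t)=-e'(t)$ on $E$ and by $B=\mathrm{Id}+\Lambda\mathbf1\mathbf1^\top$ on $E^\perp$, with $\Lambda$ so large that all entries of $B$ are positive. Consider
\[
 \xi'=-B\xi+\eps\big(2\xi+(\e^{-\xi_i})_i\big).
\]
The return map to $\{re(0)+\xi^\perp:r>0,\ \xi^\perp\in E^\perp\}$ has the form
\[
 (r,\xi^\perp)\mapsto\big(r+\eps h(r,\xi^\perp,\eps),\ \e^{-2\pi B}\xi^\perp+O(\eps)\big)
\]
with smooth $h$. Integrating the radial component of the perturbation along $re(t)$, we get
\[
 h(r,0,0)=4\pi r\big(1-\psi(r)\big),\qquad\psi(r)\defs\frac1{2\pi r}\int_0^{2\pi}\e^{r\cos s}\cos s\dd s.
\]
The function $\psi$ is a nonconstant even power series with nonnegative coefficients and $\psi(0)=\frac12$. So $h(\cdot,0,0)$ has a simple zero $r_*>0$. By the implicit function theorem, for small $\eps>0$ there is a periodic solution close to $r_*e(t)$ for which the multiplier $1$ is simple.

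Fix such an $\eps$ for which $B-2\eps\,\mathrm{Id}$ still has positive entries $b_{ij}$. Replace each term $-b_{ij}\xi_j$ by $b_{ij}(\e^{-a\xi_j}-1)/a$. For small $a>0$ this is a $C^1$-small perturbation near the orbit, and the new system has the required form. As $I_i$ we take the interval with centre $\phi_i$ and length $\pi/d$.
\end{proof}

The second ingredient is a pump driven by this oscillator. Let $(a_i,b_i)$, $i=1,\dots,d$, be the points reached successively when moving in unit steps from $(0,0)$ via $(0,k)$, $(k,k)$ and $(k,0)$ back to $(0,0)$. With $\xi$ from Lemma~\ref{lem:clock}, consider a single cell with state $x=(x_A,x_B)$ and reservoir levels $y_0,\dots,y_k$, governed by
\begin{equation}\label{cell}
 Tx'=\sum_{i=1}^d\kappa_i\e^{-L\xi_i(t)}\binom{\e^{y_{a_i}}-\e^{x_A}}{\e^{y_{b_i}}-\e^{x_B}}.
\end{equation}

\begin{lemma}\label{lem:cell}
One can choose $L,\kappa_1,\dots,\kappa_d>0$ so that the following holds for $(y_0,y_k)$ near $(0,2)$. The equations
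\[
 x(\tau)=x(0),\qquad Q_1(\tau)=\dots=Q_{k-1}(\tau)=0
\]
have a solution $(x(0),y_1,\dots,y_{k-1})$ with invertible Jacobian, depending smoothly on $(y_0,y_k)$. For this solution, $\Pi(y_0,y_k)\defs Q_k(\tau)=-Q_0(\tau)$ satisfies $\Pi>0$ and $|\partial_2\Pi|<2|\partial_1\Pi|$.
\end{lemma}
\begin{proof}
Consider first $Tx'=(\e^{\alpha}-\e^{x_A},\e^{\beta}-\e^{x_B})^\top$ with constants $\alpha,\beta$. The matrix $\diag(\frac34,\frac12)T$ is symmetric and positive definite. Its quadratic form, evaluated at $x-(\alpha,\beta)$, decays exponentially along solutions, and the same form controls the variational equation. Hence the solution at time $\Lambda$, as a function of $(x(0),\alpha,\beta)$, converges to $(\alpha,\beta)$ in $C^1_{\mathrm{loc}}$ as $\Lambda\to\infty$.

Now put $\kappa_i\defs\Lambda/\int_0^\tau\e^{-L\xi_i}$. As $L\to\infty$, the integral of $\kappa_i\e^{-L\xi_i}$ over $[0,\tau]\setminus I_i$ tends to $0$. By Gr\"onwall's inequality, applied also to the variational equation, the time-$\tau$ map of \eqref{cell} and the $Q_\ell(\tau)$ converge in $C^1_{\mathrm{loc}}$ to those obtained by running the $d$ autonomous systems one after another, each for the time $\Lambda$.

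Letting $\Lambda\to\infty$ afterwards, we arrive in $C^1_{\mathrm{loc}}$ at the following affine process. In step $i$, the state jumps to $(y_{a_i},y_{b_i})$, and the two components of $T$ times the jump are withdrawn from $R_{a_i}$ and $R_{b_i}$. Here $x(\tau)=(y_0,y_0)$ regardless of $x(0)$. If $x(0)=(y_0,y_0)$, summation along the four sides of the square gives
\begin{align*}
 Q_\ell(\tau)&=\tr T\,(y_{\ell+1}-2y_\ell+y_{\ell-1})\qquad\text{for }0<\ell<k,\\
 Q_k(\tau)&=(t_{12}-t_{21})(y_k-y_0)-\tr T\,(y_k-y_{k-1}).
\end{align*}
So the limiting equations have a unique solution, with equally spaced levels, and $\Pi=\mu(y_k-y_0)$. Since $\mu>0$, the lemma follows by choosing first $\Lambda$ and then $L$ large.
\end{proof}

The oscillator can only run between reservoirs whose levels are far apart. We therefore connect many pumps in series.

\begin{lemma}\label{lem:circuit}
There is a circuit for which the map
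\begin{equation}\label{disp}
 (x(0),y,\tau)\mapsto\big(x(\tau)-x(0),Q_1(\tau),\dots,Q_M(\tau)\big)
\end{equation}
has a zero with surjective derivative and nonconstant $x$.
\end{lemma}
\begin{proof}
Fix $\vartheta>0$ such that $\vartheta L<1$ and $\vartheta a<1$ for all exponents $a$ in the $f_{ij}$. Put $\xi_i=\vartheta x_i$, and keep $y_M=J$ fixed. For each term $b\e^{-as}$ of $f_{ij}$ we install a wire from $R_M$ to $X_i$, controlled by $X_j$, with gain $\vartheta a$ and strength $C_0b\e^{-J}/\vartheta$. The diode at $X_i$ gets the strength $C_0L_i/\vartheta$. Then
\[
 \xi_i'=(1-\eps_1\e^{\xi_i/\vartheta})\sum_jf_{ij}(\xi_j)-L_i(1-\eps_2\e^{-\xi_i/\vartheta}),\qquad\eps_1\defs\e^{-J},\quad\eps_2\defs\e^{y_0}.
\]
For small $(\eps_1,\eps_2)$ the periodic solution of Lemma~\ref{lem:clock} persists. Once its phase is fixed by a transversal section, it depends smoothly on $(\eps_1,\eps_2)$. In one period it transports an amount $C_0\Xi(\eps_1,\eps_2)$ from $R_M$ to $R_0$, where $\Xi$ is smooth and positive. Lemma~\ref{lem:cell} remains valid for the perturbed solution and yields a smooth function $\Pi(\cdot,\cdot,\eps_1,\eps_2)$. Neither $\Xi$ nor $\Pi$ depends on $J$ in any other way.

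We wire the $j$-th cell as in \eqref{cell}, with gain $\vartheta L$ and with strengths $\kappa_i\e^{-o_j}$, where $o_j\defs2(j-1)-J$. In the variables $x-o_j$ and $y-o_j$ it then obeys \eqref{cell}. We use the invertible Jacobians found so far to eliminate the period, all initial values and all levels except the $y_{kj}$. The remaining equations $Q_{kj}(\tau)=0$, $j=1,\dots,J$, are equivalent, by an invertible linear transformation, to
\begin{equation}\label{ladder}
 \Pi\big(y_{k(j-1)}-o_j,\,y_{kj}-o_j,\,\e^{-J},\e^{y_0}\big)-C_0\,\Xi(\e^{-J},\e^{y_0})=0,\qquad j=1,\dots,J.
\end{equation}
Choose $C_0\defs\Pi(0,2,\e^{-J},\e^{-J})/\Xi(\e^{-J},\e^{-J})$, which is positive and bounded as $J\to\infty$. Then $y_{kj}=2j-J$ solves \eqref{ladder}.

Suppose $(\delta_0,\dots,\delta_{J-1})$ lies in the kernel of the Jacobian of \eqref{ladder} with respect to $y_0,y_k,\dots,y_{k(J-1)}$, and put $\delta_J\defs0$. By Lemma~\ref{lem:cell},
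\[
 |\delta_{j-1}|\le2|\delta_j|+C\e^{-J}|\delta_0|,\qquad j=1,\dots,J,
\]
with $C$ independent of $J$. Hence $|\delta_0|\le C2^J\e^{-J}|\delta_0|$. For large $J$ this forces $\delta_0=0$, and then all $\delta_j$ vanish.
\end{proof}

\subsection{Realization by planar networks}

\begin{lemma}\label{lem:network}
There is $\Gamma>0$ such that for every $\gamma\ge\Gamma$ some network with planar graph has a regular periodic solution.
\end{lemma}
\begin{proof}
We fix the circuit of Lemma~\ref{lem:circuit}. Only the coefficients of the network will depend on $\gamma$, not its graph.

\emph{Step 1: The graph.} Place the reservoirs in order on a vertical line, with $A_j$ to the left and $B_j$ to the right of their $k+1$ reservoirs. Join $A_j$ to $B_j$ by a \emph{coupling arc} that passes between two of these reservoirs. Draw the paths from $R_M$ through $X_i$ to $R_0$ further to the right, nested in each other. In this way all wires, diodes and coupling arcs are drawn without crossings.

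For each wire in turn, draw a polygonal \emph{signal line} from its controlling clock vertex to an interior point of the wire, called its \emph{gate}. The line may cross wires transversally, finitely many times. Apart from its starting point, it has to avoid all vertices, diodes, coupling arcs and earlier signal lines. This is possible because these objects form a forest at every stage, and the complement of a forest in the plane is connected.

We declare all gates and crossings to be vertices. On each coupling arc, and between any two consecutive vertices of a signal line, we insert a vertex called a \emph{barrier}. To each barrier we attach a new vertex of degree one, called a \emph{sink}. The resulting graph is planar, simple and connected.

\emph{Step 2: The coefficients.} Gates, crossings and barriers are passive. Each vertex is assigned a number $\lambda$, the intended limit of $c/\gamma$. The active vertices have the following data, where the last column parametrizes their masses:
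\[
\begin{array}{c|cccc}
 &\lambda&G&V&m\\\hline
 R_\ell&1&\gamma^2&\e^{-\gamma}&\e^{y_\ell}\\
 X_i&1/2&C_0/4&(C_0/4)\e^{-\gamma/2}&C_0/4+C_0x_i/\gamma\\
 A_j&3/4&11/2&\e^{-3\gamma/4}&1+(t_{11}x_{A_j}+t_{12}x_{B_j})/\gamma\\
 B_j&1/2&7/4&\e^{-\gamma/2}&1+(t_{21}x_{A_j}+t_{22}x_{B_j})/\gamma\\
 \text{sink }O&0&0&\gamma^2&\gamma^2\zeta_O
\end{array}
\]
The barrier between $A_j$ and $B_j$ has $\lambda=\frac18$ and $G=0$. Its edges to $A_j$, to $B_j$ and to its sink have conductances $1$, $1$ and $8$.

Let $\delta\in(0,\frac18)$. On the signal lines, crossings get $\lambda=\frac12$, gates get $\lambda=\frac12-\delta$ and barriers get $\lambda=\frac12-3\delta$. The edges along these lines have conductance $\gamma^{-2}$. For a vertex other than the starting point of a line, let $\sigma=O(\delta)$ be the sum of the absolute differences between its $\lambda$ and those of its neighbours on the line. A crossing or gate gets $G=\gamma^{-2}\sigma/(1-\lambda)$. A barrier gets $G=0$ and the conductance $\gamma^{-2}\sigma/\lambda$ to its sink. At the first barrier of each line we add $\gamma^{-2}\rho\lambda$ to $G$ and $\gamma^{-2}\rho(1-\lambda)$ to the conductance to the sink, where $\rho\ge0$ depends on the line.

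With these choices, $c=\gamma\lambda$ solves \eqref{netc} along the line if the wires are ignored and $c=0$ at the sinks. Changing $c$ by $-x_i$ at the starting point $X_i$ changes it by $-\theta x_i$ at the gate, with some factor $\theta$. For $\rho=0$ this factor tends to $1$ as $\delta\to0$, and for fixed $\delta$ it tends to $0$ as $\rho\to\infty$. We can therefore fix $\delta$, and then the numbers $\rho$, so that $\theta$ is the prescribed gain for every wire.

Finally, all edges of a wire get the conductance $\kappa'\gamma^{-1}\e^{-\delta\gamma}$, and a diode gets the conductance $\kappa'\gamma^{-1}\e^{-2\delta\gamma}$. The constants $\kappa'>0$, one for each wire and each diode, are chosen in Step~4. All limits below are taken as $\gamma\to\infty$, locally uniformly in $(x,y,\zeta)$ with $\zeta_O>0$.

\emph{Step 3: The limit of $c$.} Write $c=\gamma\lambda+\hat c$. Divide \eqref{netc} by $\gamma^2$ at reservoirs and sinks, and by $\gamma^{-2}$ at the passive vertices of the signal lines. The terms of order $\gamma$ cancel by Step~2. What remains is a linear system for $\hat c$ whose coefficients converge together with their derivatives. The limit system says that $\hat c=0$ at reservoirs and sinks, that $\hat c=-x_i$ at $X_i$, and that in each cell
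\[
 \begin{pmatrix}\frac{15}2-\frac1{10}&-\frac1{10}\\[2pt]-\frac1{10}&\frac{15}4-\frac1{10}\end{pmatrix}\binom{\hat c_A}{\hat c_B}=-\diag\big(\tfrac34,\tfrac12\big)\,T\binom{x_A}{x_B}.
\]
Its other equations are those of the signal lines. This system is uniquely solvable, so $\hat c$ converges in $C^2_{\mathrm{loc}}$. By \eqref{T}, the limit is $-x_W$ at every working vertex $W$. It is $-\theta x_i$ at the gate of a wire controlled by $X_i$ with gain $\theta$. Consequently
\[
 z_W\to\e^{x_W},\qquad z_{R_\ell}\to\e^{y_\ell},\qquad z_O\to\zeta_O.
\]

\emph{Step 4: The limit of the currents.} Let $\Theta\defs\e^{(\frac12-2\delta)\gamma}$. From \eqref{K} we read off the following.
\begin{itemize}
\item On every edge at a barrier, $K/\Theta\to0$.
\item On the diode at $X_i$, $K/\Theta\to\frac12\kappa'\e^{-x_i}$.
\item On the wire edge between a gate and a neighbour with value $\lambda\ge\frac12$, $K/\Theta\to\kappa'(\lambda-\frac12+\delta)\e^{-\theta x_i}$.
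\item On all other wire edges, $K/\Theta\to\infty$.
\end{itemize}
All $z$ are bounded. So the current is constant along each wire up to $o(\Theta)$, it is $O(\Theta)$, and in the limit $z$ drops only across the two edges at the gate. These two edges act in series. For a suitable choice of the $\kappa'$, the net currents into the working vertices and reservoirs, divided by $\Theta$, therefore converge to those of the circuit.

The values of $z$ at crossings and gates converge to fixed convex combinations of the values at the ends of their wire. At a barrier $S$ with sink $O$, the coefficient $K_{SO}$ is negligible compared with the other two, and the ratio of those converges to a constant. Hence $z_S$ converges to a fixed convex combination $z_S^\infty$ of the $\e^{x_W}$ and $\e^{y_\ell}$. The current into $O$, divided by $k_{SO}\gamma\lambda_S$, converges to $z_S^\infty-\zeta_O$.

These limits also hold in $C^1_{\mathrm{loc}}$. To see this, call a family of positive functions \emph{tame} if the first and second derivatives of their logarithms are locally bounded uniformly in $\gamma$. By Step~3 and the first formula in \eqref{K}, all $K_{ij}$ are tame, and so are the $z_i$ at the active vertices. Sums, products and quotients of tame families are tame.

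At a passive vertex $p$, the value $z_p$ is the average of its neighbours with weights $K_{pj}/\sum_lK_{pl}$. Eliminating it from \eqref{netm} replaces $K_{ij}$ by $K_{ij}+K_{ip}K_{pj}/\sum_lK_{pl}$. So all $z_p$ are tame, and after all eliminations \eqref{netm} has coefficients that are tame or zero. These coefficients are $O(\Theta)$, because the above bound on the currents holds for any bounded values of $z$ at the active vertices. The normalized currents are thus bounded in $C^2_{\mathrm{loc}}$, which gives the claim.

\emph{Step 5: Conclusion.} Measure time in units of $(\gamma\Theta)^{-1}$. By Step~4, the equations for $x$ converge in $C^1_{\mathrm{loc}}$ to those of the circuit, while $y'$ and $\zeta'$ tend to $0$. Let $\pi$ delete the mass of $R_0$. After composition with a $\gamma$-dependent invertible linear map, $\pi(\Phi_\tau(m)-m)$ converges in $C^1$, near the periodic solution of the circuit, to
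\[
 (x(0),y,\zeta,\tau)\mapsto\Big(x(\tau)-x(0),\ \big(Q_\ell(\tau)\big)_{\ell\ge1},\ \Big(\int_0^\tau(z_S^\infty-\zeta_O)\dd t\Big)_O\Big).
\]
Take the zero of \eqref{disp} from Lemma~\ref{lem:circuit}, and let $\zeta_O>0$ be the time average of $z_S^\infty$. This gives a zero of the limit map. Its derivative is surjective, since each $\zeta_O$ enters only its own component, with derivative $-\tau$. The zero therefore persists for all large $\gamma$ and yields a regular periodic solution.
\end{proof}

\section{Periodic solutions in smooth domains. Proof of Theorem~\ref{th:per}}\label{sec:thin}

\subsection{The domains}\label{sec:domains}

Let $\gamma\ge\Gamma$ and $N\ge2$. By Lemmata~\ref{lem:network} and~\ref{lem:positive}, there is a planar network with positive $V_i$ and $G_i$ that has a regular periodic solution. Using F\'ary's theorem \cite{Fa}, we draw its graph with straight edges in a plane in $\R^N$.

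Around each vertex we place a small oblate spheroid $D_i$, so that these \emph{chambers} have disjoint closures and meet only their own edges. Multiplying all $V_i$ by a common factor only rescales time. Choosing first $g_0>0$ large and then this factor small, we can arrange that
\[
 |D_i|=V_i\qquad\text{and}\qquad g_0|\partial D_i|=G_i.
\]
Indeed, at a fixed small volume, the surface area of a spheroid varies continuously from that of a ball to more than twice the area of a prescribed flat disc. We then modify the $D_i$ slightly, so that $\partial D_i$ is smooth, and flat near the points where the edges leave $D_i$ transversally. The resulting small changes of $V_i$ and $G_i$ do not destroy the regular periodic solution.

For small $\eps>0$ let $\eta\defs\eps^{N-1}$. Around the edge $ij$ we place a circular cylinder with cross-section of measure $\eta k_{ij}l_{ij}$, where $l_{ij}$ is the length of the edge outside the chambers. Let $\Om_\eps$ be the union of the chambers and cylinders, with the corners filled in smoothly. We do this in such a way that, near each exit point $a$, the \emph{junction} $\Om_\eps\cap B_{r\eps}(a)$ is the $\eps$-dilate of a fixed Lipschitz domain. Here $r$ is fixed and large, and the filling takes place in $B_{r\eps/2}(a)$.

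The \emph{tube} $Z_{ij}$ is the part of the cylinder between two cross-sections, which lie in its two junctions, outside the chambers and the smaller balls. Its length is $l_{ij}+O(\eps)$. Chambers, junctions and tubes cover $\Om_\eps$.

If $N\ge3$, let $\varrho\equiv1$ on $\partial\Om_\eps$. If $N=2$, let $\varrho\colon\partial\Om_\eps\to[\eps,1]$ be smooth, equal to $\eps$ on the walls of the tubes and equal to $1$ outside tubes and junctions. We consider \eqref{P} in $\Om_\eps$ with $g=\eta g_0\varrho$. After the substitution $u(x,t)=\eta^{-1}n(x,t/\eta)$, and the same change of time in $c$, it becomes
\begin{equation}\label{Peps}
\begin{cases}
 \eta u_t=\Delta u-\nabla\cdot(u\nabla c),\quad\Delta c=\eta uc&\text{in }\Om_\eps\times(0,\infty),\\
 \partial_\nu u=u\partial_\nu c,\quad\partial_\nu c=\eta g_0\varrho(\gamma-c)&\text{on }\partial\Om_\eps\times(0,\infty).
\end{cases}
\end{equation}

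Let $\psi_i$ be the continuous function that is affine in the axial variable on each tube, equals $1$ on the component of the complement of the tubes containing $D_i$, and vanishes on the other components. Then $\sum_i\psi_i=1$. With $\av\varphi_i$ denoting the mean over $D_i$, we put
\[
 m_i[\varphi]\defs\int_{\Om_\eps}\varphi\psi_i,\qquad\tn\varphi^2\defs\frac1\eta\int_{\Om_\eps}|\nabla\varphi|^2+\sum_i\av\varphi_i^2.
\]
Since $|\Om_\eps\setminus\bigcup_iD_i|=O(\eta)$, we have
\begin{equation}\label{masses}
 |m_i[\varphi]-V_i\av\varphi_i|\le C\eta^{1/2}\|\varphi\|_{L^2(\Om_\eps)}.
\end{equation}
Throughout this section, $C$ is independent of $\eps$.

\subsection{Convergence to the network}

\begin{lemma}\label{lem:L2}
For small $\eps$, every positive solution of \eqref{Peps} with initial value $u_0$ and mass $\mathcal M\defs\int_{\Om_\eps}u_0$ satisfies, for all $t>0$,
\[
 \|u(t)\|_{L^2}^2\le\e^{-t/(C\eta)}\|u_0\|_{L^2}^2+C\mathcal M^2,\qquad\int_0^t\tn u^2\le\|u_0\|_{L^2}^2+C\mathcal M^2t.
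\]
\end{lemma}
\begin{proof}
Testing with $u$ and using the equation for $c$, we get
\[
 \ddt\int_{\Om_\eps}u^2+\frac2\eta\int_{\Om_\eps}|\nabla u|^2=-\int_{\Om_\eps}u^3c+g_0\int_{\partial\Om_\eps}\varrho(\gamma-c)u^2.
\]
By Lemma~\ref{lem:thin}(iii), the right-hand side is at most $C\eps^{1/2}\tn u^2+C\mathcal M^2$. So $\ddt\int u^2+\tn u^2\le C\mathcal M^2$. Moreover, $\int u^2\le C\eta\tn u^2+C\mathcal M^2$ by Lemma~\ref{lem:thin}(i). Both claims follow.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\eps\to0$ along a sequence, and let $u$ be positive solutions of \eqref{Peps} whose initial values are bounded in $L^2$ and satisfy $m[u_0]\to m^0$, where all $m_i^0$ are positive. Then $m[u(t)]\to\Phi_t(m^0)$, uniformly on every bounded interval $[0,t_1]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:L2}, $\|u(t)\|_{L^2}$ and $\int_0^{t_1}\tn u^2$ are bounded. Write $m=m[u(t)]$, let $(c_i)$ be the corresponding solution of \eqref{netc}, and put $\tilde c\defs\sum_ic_i\psi_i$. The function $c$ satisfies $\mathcal R(c,\varphi)=0$ for all $\varphi\in W^{1,2}(\Om_\eps)$, where
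\[
 \mathcal R(c,\varphi)\defs\frac1\eta\int_{\Om_\eps}\nabla c\cdot\nabla\varphi+\int_{\Om_\eps}uc\varphi+g_0\int_{\partial\Om_\eps}\varrho(c-\gamma)\varphi.
\]
We evaluate the three integrals for $\tilde c$ by parts (ii), (i) and (iii) of Lemma~\ref{lem:thin}, respectively, together with \eqref{masses}. This gives
\[
 \mathcal R(\tilde c,\varphi)=\sum_i\Big(\sum_jk_{ij}(c_i-c_j)+m_ic_i+G_i(c_i-\gamma)\Big)\av\varphi_i+O(\eps^{1/4})\tn\varphi,
\]
and the sum vanishes by \eqref{netc}. For $\varphi=\tilde c-c$, Lemma~\ref{lem:thin}(iii) shows that $\mathcal R(\tilde c,\varphi)-\mathcal R(c,\varphi)\ge\tn\varphi^2/C$. Hence
\begin{equation}\label{cclose}
 \tn{c-\tilde c}\le C\eps^{1/4}\qquad\text{for all }t\in(0,t_1].
\end{equation}

Parametrize the axis of $Z_{ij}$ by $s\in[0,1]$, from $i$ to $j$. Let $U(s,t)$ be the mean of $u$ over the cross-section at $s$. Let $F_{ij}(s,t)$ be $\eta^{-1}$ times the flux of $u\nabla c-\nabla u$ through this cross-section. The first equation in \eqref{Peps} gives
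\begin{equation}\label{flux}
 m_i'=-\sum_j\int_0^1F_{ij}\dd s,\qquad\partial_sF_{ij}=-|Z_{ij}|\,U_t.
\end{equation}
By Lemma~\ref{lem:thin} and \eqref{masses}, $U$ is bounded in $L^2((0,t_1);W^{1,2}(0,1))$, and $U(0,\cdot)-m_i/V_i$ and $U(1,\cdot)-m_j/V_j$ tend to $0$ in $L^2(0,t_1)$. Furthermore,
\[
 F_{ij}=(k_{ij}+O(\eps))\big((c_j-c_i)U-U_s\big)+r_{ij},
\]
where Lemma~\ref{lem:thin}(i) and \eqref{cclose} yield
\[
 \int_0^1|r_{ij}|\dd s\le\frac C\eta\int_{Z_{ij}}u\,|\nabla(c-\tilde c)|\le C\eps^{1/4}\tn u.
\]

In particular, $m$ is bounded in $W^{1,2}(0,t_1)$. Along a subsequence, $m$ and hence the $c_i$ converge uniformly, and $U$ converges weakly. We keep the same letters for the limits. As $|Z_{ij}|\to0$, the limit $F_{ij}=k_{ij}((c_j-c_i)U-U_s)$ is independent of $s$ by \eqref{flux}. Multiplying by $\e^{-(1-s)c_i-sc_j}$ and integrating over $s$, we obtain $F_{ij}=K_{ij}(z_i-z_j)$. So the limit $m$ solves \eqref{netc}--\eqref{netm} with initial value $m^0$. Uniqueness for this ODE gives convergence of the whole sequence.
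\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem~\ref{th:per}]
Let $m^*$ and $\tau^*$ belong to the regular periodic solution. By regularity there is an affine map $a\mapsto(m(a),\tau(a))$, taking the value $(m^*,\tau^*)$ at $0$, such that
\[
 \Psi(a)\defs\pi\big(\Phi_{\tau(a)}(m(a))-m(a)\big)
\]
has the identity as its derivative at $0$. Fix $\rho>0$ so small that the following holds for $|a|\le\rho$:
\begin{itemize}
\item $|a-\Psi(a)|\le\frac\rho2$ and $\tau(a)\in[\frac12\tau^*,2\tau^*]$;
\item the $i$-th components of $m(a)$ and $\Phi_{\tau(a)}(m(a))$ lie in $[\frac23m_i^*,\frac32m_i^*]$;
\item the oscillation of $\Phi_t(m(a))$ over $[0,\tau(a)]$ is at least a fixed positive number.
\end{itemize}
For constants $K$ and $\delta_\eps$ to be chosen, consider the closed convex set
\[
 \mathcal W\defs\big\{w\in C^0(\Ombar_\eps):\ w\ge\delta_\eps,\ \|w\|_{L^2}\le K,\ \tfrac12m_i^*\le m_i[w]\le2m_i^*\text{ for all }i\big\}.
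\]
Given $w\in\mathcal W$ and $|a|\le\rho$, let $u$ be the solution of \eqref{Peps} with initial value
\[
 u_0\defs w\sum_i\frac{m_i(a)}{m_i[w]}\psi_i.
\]
Then $0<u_0\le3w$ and $\int u_0=\sum_im_i(a)$, and $m[u_0]=m(a)+O(\eta^{1/2})$ by \eqref{masses}. Define
\[
 \mathcal F(w,a)\defs\Big(u(\tau(a)),\ a-\pi\big(m[u(\tau(a))]-m(a)\big)\Big).
\]

By Lemma~\ref{lem:L2} we can fix $K$, depending only on the mass bounds, such that $\|u(\tau(a))\|_{L^2}\le K$ for all small $\eps$. By Lemma~\ref{lem:limit} and a subsequence argument, $m[u(t)]-\Phi_t(m(a))\to0$ as $\eps\to0$, uniformly in $w$, $a$ and $t\le2\tau^*$. Neither statement depends on $\delta_\eps$. We fix $\eps$ small. Lemma~\ref{lem:bounds}, applied in $\Om_\eps$, then provides $\delta_\eps>0$, depending only on $\eps$ and on the bounds for mass and time, such that $u(\tau(a))\ge\delta_\eps$. We take $K$ large enough and $\delta_\eps$ small enough for $\mathcal W$ to contain $\sum_i\psi_im_i^*/V_i$.

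Thus $\mathcal F$ maps $\mathcal W\times\{|a|\le\rho\}$ into itself. It is continuous and has relatively compact range by Lemma~\ref{lem:bounds}. Schauder's theorem gives a fixed point $(w,a)$.

At this point $w=u(\tau(a))$ and $\pi m[w]=\pi m(a)$. By conservation of mass, $\sum_im_i[w]=\int u_0=\sum_im_i(a)$, so that $m[w]=m(a)$. Hence $u_0=w$, and the solution has period $\tau(a)$. It is not stationary, because $m[u(t)]$ is uniformly close to $\Phi_t(m(a))$. Undoing the substitution gives the desired solution of \eqref{P}.

If $N\ge3$, then $g=\eta g_0$ is constant. With $\lambda\defs1/g$, the pair $(\lambda^2n(\lambda x,\lambda^2t),\,c(\lambda x,\lambda^2t))$ solves \eqref{P} in $\lambda^{-1}\Om_\eps$ with the same $\gamma$ and with $g\equiv1$.
\end{proof}

\appendix
\section{Inequalities in domains with thin tubes}\label{sec:app}

\begin{lemma}\label{lem:thin}
In the setting of Section~\ref{sec:domains}, there is $C>0$ such that the following holds for all small $\eps$ and all $\varphi,\chi\in W^{1,2}(\Om_\eps)$.
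\begin{enumerate}
\item[(i)] $\displaystyle\sum_i\int_{D_i}(\varphi-\av\varphi_i)^2+\int_{\Om_\eps\setminus\bigcup_iD_i}\varphi^2\le C\eta\tn\varphi^2$.
\item[(ii)] The mean of $\varphi$ over the end face of $Z_{ij}$ next to $D_i$ differs from $\av\varphi_i$ by at most $C\eps^{1/4}\tn\varphi$.
\item[(iii)] $\displaystyle\Big|\int_{\partial\Om_\eps}\varrho\varphi\chi-\sum_i|\partial D_i|\av\varphi_i\av\chi_i\Big|\le C\eps^{1/2}\tn\varphi\,\tn\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\tn\varphi=\tn\chi=1$, so that $\int|\nabla\varphi|^2\le\eta$. Let $q\defs\frac{4N}{2N-3}$, for which $W^{1,2}(D_i)\hookrightarrow L^q(D_i)$. In the fixed domain $D_i$, the Poincar\'e--Sobolev and trace inequalities give
\begin{equation}\label{chamber}
 \|\varphi-\av\varphi_i\|_{L^q(D_i)}+\|\varphi-\av\varphi_i\|_{L^2(\partial D_i)}\le C\eta^{1/2}.
\end{equation}

A junction at $D_i$ contains a ball in $D_i$ of radius proportional to $\eps$. By \eqref{chamber}, the mean of $\varphi$ over this ball differs from $\av\varphi_i$ by at most $C\eps^{-N/q}\eta^{1/2}=C\eps^{1/4}$. By the rescaled Poincar\'e and trace inequalities in the junction, it differs from the mean over the end face by at most $C\eps^{1-N/2}\eta^{1/2}=C\eps^{1/2}$. This proves (ii).

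The same rescaled inequalities show that the integral of $\varphi^2$ over a junction is at most $C\eps^N$. They also show that its integrals over the parts of $\partial\Om_\eps$ and $\partial D_i$ in the closure of the junction are at most $C\eps^{N-1}$.

In a tube $Z$, Poincar\'e's inequality on the cross-sections, integration along the axis and (ii) give $\int_Z\varphi^2\le C\int_Z|\nabla\varphi|^2+C\eta\le C\eta$. Together with \eqref{chamber} and the bound for the junctions, this proves (i).

By the rescaled trace inequality on the cross-sections, the integral of $\varphi^2$ over the wall of $Z$ is at most
\[
 C\eps^{-1}\int_Z\varphi^2+C\eps\int_Z|\nabla\varphi|^2\le C\eps^{N-2}.
\]
By the choice of $\varrho$, the integral of $\varrho\varphi^2$ over this wall is thus at most $C\eps$ in every dimension $N\ge2$. The same bounds hold for $\chi$. Outside the tubes and junctions, $\partial\Om_\eps$ coincides with $\bigcup_i\partial D_i$ and $\varrho=1$. So (iii) follows from \eqref{chamber} and the Cauchy--Schwarz inequality.
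\end{proof}

\end{document}
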